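\documentclass[12pt,leqno,oneside,letterpaper]{amsart}
\usepackage[text={6.5truein,9truein},left=1truein,top=1truein]{geometry}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{para}{}[section]
\newtheorem{remark}[para]{Remark}
\newtheorem{definition}[para]{Definition}
\newtheorem{fact}[para]{Fact}
\theoremstyle{plain}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{proposition}[para]{Proposition}
\newtheorem{corollary}[para]{Corollary}
\newtheorem*{maintheorem}{Theorem \ref{main}}
\numberwithin{equation}{section}

\newcommand\HH{\mathbb{H}}
\newcommand\RR{\mathbb{R}}
\newcommand\cals{\mathcal{S}}
\newcommand\calf{\mathcal{F}}
\newcommand\calv{\mathcal{V}}
\newcommand\Hull{\mathrm{Hull}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\bo{\mathbf{0}}
\newcommand\be{\mathbf{e}}
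\newcommand\bp{\mathbf{p}}
\newcommand\bs{\mathbf{s}}
\newcommand\bu{\mathbf{u}}
\newcommand\bv{\mathbf{v}}
\newcommand\bw{\mathbf{w}}
\newcommand\bx{\mathbf{x}}
\newcommand\by{\mathbf{y}}
\newcommand\bz{\mathbf{z}}

\newcommand\MainStatement{Suppose $\cals\subset\HH^n$ is non-empty, locally finite, and invariant under a torsion-free lattice $\Gamma<\mathit{SO}^+(1,n)$. Then the Delaunay cells of $\cals$ are convex polyhedra, they form a locally finite, $\Gamma$-invariant cover of $\HH^n$, and the following hold.
\begin{enumerate}
\item The cells form a polyhedral complex whose vertex set is $\cals$: faces of cells are cells, and a non-empty intersection of two distinct cells is a face of both.
\item If a metric ball or horoball $B$ meets $\cals$ but its interior does not, then the closed convex hull of $\partial B\cap\cals$ in $\HH^n$ is a cell, and it lies in $B$. All cells arise in this way.
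\item Let $U$ be a parabolic fixed point of $\Gamma$, with stabilizer $\Gamma_U$, that is the center of a horoball missing $\cals$. Then for exactly one horosphere $S$ centered at $U$, the closed convex hull of $S\cap\cals$ is a $\Gamma_U$-invariant $n$-cell. All remaining cells are compact and have metric circumspheres.
\end{enumerate}
Property (2) determines the collection of cells.}

\begin{document}

\title[The convex set of empty balls]{The hyperbolic Delaunay tessellation and\\ the convex set of empty balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of DeBlois's theorem that the Delaunay tessellation of a locally finite, lattice-invariant subset of $\HH^n$ is a locally finite polyhedral complex, characterized by empty balls and horoballs. The cells are read off from the convex set that parametrizes the empty balls. The difficulty caused by cusps is reduced to one inequality, which is proved by completing a square.
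\end{abstract}

\maketitle

This paper gives a short proof of a theorem of DeBlois \cite[Theorem 6.23]{DeB} on canonical polyhedral decompositions of finite-volume hyperbolic manifolds with a given set of vertices. The decompositions come from convex hulls in Minkowski space, a device that Epstein--Penner introduced for ideal vertices \cite{EP}. N\"a\"at\"anen--Penner \cite{NP} and Charney--Davis--Moussong \cite{CDM} adapted it to closed manifolds. DeBlois allows the manifold to have cusps while the vertices are ordinary points, and then infinite-sided cells inscribed in horospheres can appear.

\begin{maintheorem}\MainStatement\end{maintheorem}

As in \cite{DeB}, we regard $\HH^n$ as a hyperboloid in $\RR^{n+1}$, and a \textit{Delaunay cell} is the radial projection to $\HH^n$ of a visible face of the closed convex hull $\Hull(\cals)\subset\RR^{n+1}$. See Definition \ref{Delaunay}.

The original proof studies $\Hull(\cals)$ by rotating its support planes. This is delicate for a light-like plane, whose intersection with $\HH^n$ is not compact. It takes an analysis by Lagrange multipliers \cite[Lemma 6.16]{DeB}, which is run again, together with an asymptotic estimate, to prove local finiteness \cite[Lemmas 6.13, 6.21]{DeB}. Further arguments show that the cells cover $\HH^n$, and that the horospherical ones are closed and polyhedral.

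We work instead with the dual object. Balls and horoballs are parametrized by vectors of $\RR^{n+1}$, and the empty ones form a closed convex set $E$, cut out by one linear inequality for each point of $\cals$. Each $\bx\in\HH^n$ defines a linear function on $E$, and the cell of an empty ball consists of those $\bx$ whose function is minimized at that ball. From this description it is immediate that the cells are closed and convex, cover $\HH^n$, and meet in faces.

The remaining work is done by Proposition \ref{local}: near a ball or horoball that touches $\cals$, the set $E$ is cut out by the inequalities of the touching points alone. For a horoball the reason can be seen in the upper half-space model. A ball that reaches far above a horizontal plane, yet avoids a coarsely dense subset of that plane, dips only slightly below it. Applied once, the proposition identifies the cells and their faces. Applied again, it shows that the extreme points of $E$ do not accumulate, which gives both polyhedrality and local finiteness. Neither application distinguishes compact cells from horospherical ones.

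The dual point of view is borrowed from Voronoi's theory of perfect forms, where the analog of $E$ is the Ryshkov polyhedron (see \cite{Schur}). Koecher \cite{Koecher} and Opgenorth \cite{Opg} extended that theory to discrete subsets of other cones, under an admissibility hypothesis which in our setting would forbid empty horoballs. Oertel--Sch\"urmann study Ryshkov sets of matrices that do reach the boundary of their cone \cite{OS}. For convex sets in Minkowski space invariant under cocompact lattices, see Fillastre \cite{Fill}.

The observation that cocompactness of $\Gamma_U$ bounds the trace of an empty ball on a horosphere is from \cite{DeB}, as are the ideas behind Lemmas \ref{future} and \ref{gap}, which we prove again here. Gu\'eritaud--Kassel also compare balls with their traces on cusp horospheres, in constructing Delaunay cellulations for specially chosen vertex sets \cite{GK}.

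Section \ref{background} fixes notation and states the standard facts on lattices that we assume. Beyond these we use only the separation theorem and Minkowski's theorem that a compact convex subset of $\RR^{n+1}$ is the convex hull of its extreme points (see \cite[Ch.~1]{Schneider}). Section \ref{empty balls} proves Proposition \ref{local}, Section \ref{cells} applies it to the cells, and Section \ref{assembly} assembles the theorem.

\section{A brief review of the hyperboloid model}\label{background}

We give the Lorentzian inner product the sign opposite to that of \cite{DeB}, so that the quantities we minimize are positive:
$$ \ip\bx\by = x_0y_0-x_1y_1-\hdots-x_ny_n. $$
Then $\HH^n=\{\bx\,|\,\ip\bx\bx=1,\ x_0>0\}$, with distance given by $\cosh d(\bx,\by)=\ip\bx\by$. The \textit{future cone} is $\calf=\{\bv\,|\,v_0\geq(v_1^2+\hdots+v_n^2)^{1/2}\}$. Its interior points, the positive multiples of points of $\HH^n$, are \textit{time-like}. Its non-zero boundary points are \textit{light-like}, and the lines that they span are the points at infinity of $\HH^n$. Writing $\|\cdot\|$ for the Euclidean norm, we have
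\begin{equation}\label{proper}
\|\bv\|\leq 3x_0\ip\bx\bv\qquad\mbox{for all }\bx\in\HH^n\mbox{ and }\bv\in\calf.
\end{equation}
Indeed $\|\bv\|\leq\sqrt2\,v_0$, and Cauchy--Schwarz gives $\ip\bx\bv\geq(x_0-\sqrt{x_0^2-1})\,v_0\geq v_0/(2x_0)$.

For $\bu,\bw\in\RR^{n+1}$ let
$$ B_{\bu}=\{\bx\in\HH^n\,|\,\ip\bx\bu\leq1\}\qquad\mbox{and}\qquad H_{\bw}=\{\bx\in\HH^n\,|\,\ip\bx\bw\geq0\}. $$
The metric ball of radius $\rho>0$ about $\bp\in\HH^n$ is $B_{\bu}$ for $\bu=\bp/\cosh\rho$. The \textit{horoballs} centered at a point at infinity $U$ are the $B_{\bu}$ for light-like $\bu\in U\cap\calf$. In either case $\partial B_{\bu}$ is given by $\ip\bx\bu=1$.

If $\bw\neq\bo$ and $\bw^{\perp}$ meets $\HH^n$ then $H_{\bw}$ is a \textit{half-space} of $\HH^n$, with \textit{bounding hyperplane} $\bw^{\perp}\cap\HH^n$. For any other $\bw$ it is empty or all of $\HH^n$. By the separation theorem, applied in the projective model, the closed convex hull of a subset of $\HH^n$ is the intersection of the half-spaces containing it. A \textit{convex polyhedron} is an intersection of half-spaces whose bounding hyperplanes form a locally finite family. A \textit{face} of a closed convex set $C\subset\HH^n$ is a non-empty set $C\cap\bw^{\perp}$, where $H_{\bw}$ is a half-space containing $C$.

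An isometry is \textit{parabolic} if it fixes no point of $\HH^n$ and exactly one point at infinity. Below, (a) says that a lattice has full limit set \cite[Theorem 12.2.13]{Ratcliffe}, and (b) and (c) are the usual description of cusps that comes from Margulis' Lemma (see \cite[Ch.~D]{BP} or \cite{Bowditch}).

\begin{fact}\label{lattices} Let $\Gamma<\mathit{SO}^+(1,n)$ be a torsion-free lattice.
\begin{enumerate}[(a)]
\item For each unit vector $\be\in\RR^n$, every $\Gamma$-orbit in $\HH^n$ contains a sequence of points $\bx$ along which $x_0\to\infty$ and $\bx/x_0\to(1,\be)$.
\item The stabilizer $\Gamma_U$ of a parabolic fixed point $U$ fixes each vector of $U$, and acts cocompactly on each horosphere centered at $U$.
\item There is a $\Gamma$-invariant, possibly empty family of disjoint open horoballs, centered at parabolic fixed points, such that $\Gamma$ acts cocompactly on the complement of their union.
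\end{enumerate}
\end{fact}

\section{The convex set of empty balls}\label{empty balls}

From now on $\Gamma$ and $\cals$ are as in Theorem \ref{main}. Since $\HH^n$ is closed in $\RR^{n+1}$, a bounded subset of $\RR^{n+1}$ contains only finitely many points of $\cals$.

\begin{definition} Let $E=\{\bv\in\RR^{n+1}\,|\,\ip\bs\bv\geq1\mbox{ for all }\bs\in\cals\}$. For $\bu\in E$ let $\cals_{\bu}=\{\bs\in\cals\,|\,\ip\bs\bu=1\}$, and say that $\bu$ is \textit{tight} if $\cals_{\bu}\neq\emptyset$.\end{definition}

The set $E$ is closed, convex and $\Gamma$-invariant, and it contains $\HH^n$. A metric ball or horoball $B_{\bu}$ has interior disjoint from $\cals$ exactly when $\bu\in E$, and in that case $\partial B_{\bu}\cap\cals=\cals_{\bu}$.

\begin{lemma}\label{future} If $\ip\cdot\bv$ is bounded below on $\cals$ then $\bv\in\calf$. In particular $E\subset\calf-\{\bo\}$.\end{lemma}

\begin{proof} If $\bv\notin\calf$ then $\ip{(1,\be)}{\bv}<0$ for some unit vector $\be\in\RR^n$. Fact \ref{lattices}(a) then gives a sequence in $\cals$ along which $\ip\cdot\bv\to-\infty$.\end{proof}

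\begin{lemma}\label{gap} Each light-like vector in $E$ spans a parabolic fixed point. For every $\bv\in E$ and $T\geq 1$, the function $\ip\cdot\bv$ takes only finitely many values in $[1,T]$ on $\cals$.\end{lemma}

\begin{proof} If $\bv$ is time-like then $\{\bx\in\HH^n\,|\,\ip\bx\bv\leq T\}$ is compact, so it contains finitely many points of $\cals$. Suppose $\bv$ is light-like, spanning $U$, and let $X$ be the complement of the horoballs of Fact \ref{lattices}(c). By cocompactness $X$ lies within bounded distance of $\cals$. As $\cals$ misses the interior of $B_{\bv}$, a deep enough horoball centered at $U$ misses $X$. Being connected, it lies in a single horoball of the family. Nested horoballs have the same center, so $U$ is a parabolic fixed point.

By Fact \ref{lattices}(b), $\Gamma_U$ preserves $\ip\cdot\bv$ and acts cocompactly on $\{\bx\in\HH^n\,|\,1\leq\ip\bx\bv\leq T\}$, the region between two horospheres. This region thus contains finitely many $\Gamma_U$-orbits of points of $\cals$, and $\ip\cdot\bv$ is constant on each.\end{proof}

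So for $\bv\in E$, the function $\ip\cdot\bv$ has a minimum $\lambda\geq1$ on $\cals$, and $\bv=\lambda\bu$ where $\bu$ is the only tight vector in the span of $\bv$. The next lemma is the one computation that we need.

\begin{lemma}\label{square} For each tight, light-like $\bu$ there is a constant $c\geq 1$ with the following property. If $\bv\in\RR^{n+1}$ satisfies $\ip\bs\bv\geq1$ for all $\bs\in\cals_{\bu}$, then $\ip\bu\bv\geq0$ and
\begin{equation}\label{estimate}
\frac{\ip\bx\bv}{\ip\bx\bu}\ \geq\ 1+\frac{\ip\bu\bv}{2}\left(\frac{1}{\ip\bx\bu^2}-c\right)\qquad\mbox{for all }\bx\in\HH^n.
\end{equation}
\end{lemma}

\begin{proof} By Lemma \ref{gap}, $\bu$ spans a parabolic fixed point $U$; in particular $n\geq2$. Choose a light-like $\bu'$ with $\ip{\bu}{\bu'}=1$ and let $W=\{\bu,\bu'\}^{\perp}$, a Euclidean space of dimension $n-1$ with $|\bz|^2=-\ip\bz\bz$. For $\bx\in\HH^n$ put $h=1/\ip\bx\bu$. Since $\ip{h\bx}{\bu}=1$ and $\ip{h\bx}{h\bx}=h^2$, there is a unique $\bz\in W$ with
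$$ h\bx=\bu'+\bz+\tfrac12\left(|\bz|^2+h^2\right)\bu. $$
The pairs $(\bz,h)\in W\times(0,\infty)$ are upper half-space coordinates on $\HH^n$. The horosphere $\partial B_{\bu}$ is $\{h=1\}$, and its points satisfy $\cosh d(\bx,\bx')=1+\frac12|\bz-\bz'|^2$. Let $Z\subset W$ be the set of $\bz$-coordinates of $\cals_{\bu}$. As $\cals_{\bu}$ is non-empty and $\Gamma_U$-invariant, Fact \ref{lattices}(b) gives an $R$ such that each point of $W$ is within $R$ of a point of $Z$. We take $c=1+R^2$.

Given $\bv$ as in the statement, put $a=\ip\bu\bv$. Then
$$ h\ip\bx\bv=q(\bz)+\tfrac a2h^2,\qquad\mbox{where}\quad q(\bz)=\tfrac a2|\bz|^2+\ip\bz\bv+\ip{\bu'}{\bv}, $$
and the hypothesis says that $q\geq1-\frac a2$ on $Z$. Since $Z$ is unbounded, $a\geq0$. If $a=0$ then $q$ is affine and bounded below on $Z$, hence on $W$, so it is constant. If $a>0$ we complete the square. In both cases $q(\bz)=q(\bz_0)+\frac a2|\bz-\bz_0|^2$ for some $\bz_0\in W$. Evaluating at a point of $Z$ within $R$ of $\bz_0$ gives $q(\bz_0)\geq1-\frac a2c$. Therefore $h\ip\bx\bv\geq1+\frac a2(h^2-c)$ for every $\bx$, which is (\ref{estimate}).\end{proof}

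\begin{proposition}\label{local} For each tight $\bu$ there is an open set $N_{\bu}\subset\RR^{n+1}$, containing $\lambda\bu$ for all $\lambda\geq1$, such that if $\bv\in N_{\bu}$ and $\ip\bs\bv\geq1$ for all $\bs\in\cals_{\bu}$, then $\bv\in E$.\end{proposition}

\begin{proof} By Lemma \ref{gap} there is a $\theta\in(0,1)$ with $\theta\ip\bs\bu\geq1$ for all $\bs\in\cals-\cals_{\bu}$. So it is enough to arrange that each $\bv$ as in the statement satisfies $\ip\cdot\bv\geq\theta\ip\cdot\bu$ on $\HH^n$. Take
$$ N_{\bu}=\begin{cases}\theta\bu+\mathrm{int}\,\calf&\mbox{if $\bu$ is time-like,}\\ \{\bv\,|\,1-\frac c2\ip\bu\bv>\theta\}&\mbox{if $\bu$ is light-like.}\end{cases} $$
This set is open and contains $\lambda\bu$ for $\lambda\geq1$. The required inequality follows in the first case from (\ref{proper}), applied to $\bv-\theta\bu$, and in the second from Lemma \ref{square}.\end{proof}

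\begin{corollary}\label{extreme} The set $\calv$ of extreme points of $E$ has finite intersection with each bounded subset of $\RR^{n+1}$.\end{corollary}

\begin{proof} Let $\bu$ be tight and $\bv\in E\cap N_{\bu}$, with $\bv\neq\bu$. For small $\epsilon>0$ the vector $\bv'=\bv+\epsilon(\bv-\bu)$ lies in $N_{\bu}$, and for $\bs\in\cals_{\bu}$ we have $\ip{\bs}{\bv'}=\ip\bs\bv+\epsilon(\ip\bs\bv-1)\geq1$. Thus $\bv'\in E$. Since $\bv$ lies strictly between $\bu$ and $\bv'$, it is not extreme. The closed set $E$ is therefore covered by the open sets $N_{\bu}$, each containing at most one point of $\calv$, and the result follows by compactness.\end{proof}

\section{The Delaunay cells}\label{cells}

We first recall the construction of \cite{DeB}, then describe its cells in terms of $E$.

\begin{definition}\label{Delaunay} A \textit{face} of $\Hull(\cals)$ is its non-empty intersection with the boundary of a closed affine half-space that contains it. A point $\by\in\Hull(\cals)$ is \textit{visible} if $t\by\notin\Hull(\cals)$ for $0\leq t<1$, and a face is \textit{visible} if all its points are. The \textit{Delaunay cells} of $\cals$ are the images of the visible faces under $\by\mapsto\by/\sqrt{\ip\by\by}$, and their collection is the \textit{Delaunay tessellation}.\end{definition}

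The projection makes sense because $\Hull(\cals)$ lies in the closed convex set $\{\by\,|\,y_0\geq(1+y_1^2+\hdots+y_n^2)^{1/2}\}$, each of whose points has the form $t\bx$ with $\bx\in\HH^n$ and $t>0$.

For $\bx\in\HH^n$, Lemma \ref{future} and (\ref{proper}) show that $\ip\bx\cdot$ is positive on $E$, with compact sublevel sets. It thus attains a minimum $\mu(\bx)>0$ on a non-empty, compact, convex set $E_{\bx}\subset E$. Note that $\mu(\bx)\leq1$, since $\bx\in E$. For $\bu\in E$ define
\begin{equation}\label{cell}
C_{\bu}=\{\bx\in\HH^n\,|\,\ip\bx\bu=\mu(\bx)\}=\bigcap_{\bv\in E}H_{\bv-\bu}.
\end{equation}

\begin{lemma}\label{formal} The sets $C_{\bu}$ are closed and convex, and they cover $\HH^n$. For $\bu,\bv\in E$:
\begin{enumerate}[(a)]
\item $C_{\bu}\subset H_{\bv-\bu}$, and $C_{\bu}\cap C_{\bv}=C_{\bu}\cap(\bv-\bu)^{\perp}$.
\item If $\bu$ is a convex combination of $\bv_1,\hdots,\bv_k\in E$ with positive coefficients, then $C_{\bu}=\bigcap_iC_{\bv_i}$.
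\item $C_{\bu}\subset B_{\bu}$, and $C_{\bu}\cap\cals=\cals_{\bu}$.
\item $C_{\bu}$ is non-empty if and only if $\bu$ is tight.
\end{enumerate}
\end{lemma}

\begin{proof} The first sentence and (a) are immediate from (\ref{cell}) and the fact that $E_{\bx}\neq\emptyset$. For (b), a positively weighted average of the numbers $\ip{\bx}{\bv_i}\geq\mu(\bx)$ equals $\mu(\bx)$ exactly when each of them does. Part (c) holds because $\mu\leq1$ on $\HH^n$ and $\mu=1$ on $\cals$. If $\bu$ is tight then $C_{\bu}\neq\emptyset$ by (c). If not, then $\bu/\lambda\in E$ for some $\lambda>1$, so $\bu$ minimizes none of the positive functions $\ip\bx\cdot$.\end{proof}

\begin{proposition}\label{same} The Delaunay cells of $\cals$ are exactly the sets $C_{\bu}$ with $\bu$ tight.\end{proposition}

\begin{proof} $\Hull(\cals)$ is the intersection of the affine half-spaces $\{\ip\cdot\bv\geq b\}$ that contain $\cals$, and each of these has $\bv\in\calf-\{\bo\}$ by Lemma \ref{future}. One with $b\leq0$ contains all of $\mathrm{int}\,\calf$ in its interior, so it excludes no time-like vector and contributes no face. The others can be rescaled so that $b=1$, and they then correspond to the vectors $\bv\in E$.

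Hence for $\bx\in\HH^n$ and $t>0$, we have $t\bx\in\Hull(\cals)$ if and only if $t\mu(\bx)\geq1$, and the visible points are those of the form $\bx/\mu(\bx)$. The faces are the non-empty sets $\Hull(\cals)\cap\{\ip\cdot\bu=1\}$ for $\bu\in E$. Such a set contains $t\bx$ if and only if $t\ip\bx\bu=1\leq t\mu(\bx)$, that is, if and only if $\bx\in C_{\bu}$ and $t=1/\mu(\bx)$. So it consists of visible points and projects onto $C_{\bu}$. Now apply Lemma \ref{formal}(d).\end{proof}

\begin{proposition}\label{faces} If $\bu$ is tight then $C_{\bu}$ is the closed convex hull of $\cals_{\bu}$ in $\HH^n$, and each face of $C_{\bu}$ is a Delaunay cell.\end{proposition}

\begin{proof} Let $H_{\bw}$ be any half-space containing $\cals_{\bu}$. By Proposition \ref{local}, $\bv=\bu+\epsilon\bw$ lies in $E$ for some $\epsilon>0$. Parts (a) and (b) of Lemma \ref{formal} then give
$$ C_{\bu}\subset H_{\bw}\qquad\mbox{and}\qquad C_{\bu}\cap\bw^{\perp}=C_{\bu}\cap C_{\bv}=C_{(\bu+\bv)/2}. $$
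The inclusion shows that $C_{\bu}$ lies in the closed convex hull of $\cals_{\bu}$. They are equal, since $C_{\bu}$ is closed and convex and contains $\cals_{\bu}$. Each face of $C_{\bu}$ is a non-empty set $C_{\bu}\cap\bw^{\perp}$ for some $\bw$ as above, so the equation shows that it is a cell.\end{proof}

\begin{proposition}\label{finite} The Delaunay cells are convex polyhedra, and they form a locally finite family.\end{proposition}

\begin{proof} For $\bx\in\HH^n$, the set $E_{\bx}$ is where a linear function attains its minimum on $E$, so its extreme points lie in $\calv$. By Minkowski's theorem, $E_{\bx}$ is the convex hull of $E_{\bx}\cap\calv$. In particular $\mu(\bx)$ is attained on $\calv$, so for each tight $\bu$,
\begin{equation}\label{Laguerre}
C_{\bu}=\bigcap_{\bv\in\calv}H_{\bv-\bu}.
\end{equation}
Each term here is non-empty, so is a half-space or all of $\HH^n$. Fix a compact set $K\subset\HH^n$. By (\ref{proper}) and Corollary \ref{extreme}, the following set is finite for every $T$:
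$$ \calv(T)=\{\bv\in\calv\,|\,\ip\bx\bv\leq T\mbox{ for some }\bx\in K\}. $$
If $\bv\in\calv$ and $(\bv-\bu)^{\perp}$ meets $K$, then $\bv\in\calv(T)$ for $T=\max_K\ip\cdot\bu$. So only finitely many bounding hyperplanes in (\ref{Laguerre}) meet $K$, and $C_{\bu}$ is a convex polyhedron.

If $C_{\bu}$ contains a point $\bx\in K$ then $\bu\in E_{\bx}$, so $\bu$ is a convex combination with positive coefficients of some points $\bv_i\in E_{\bx}\cap\calv$. These lie in $\calv(1)$ because $\mu(\bx)\leq1$, and $C_{\bu}=\bigcap_iC_{\bv_i}$ by Lemma \ref{formal}(b). As $\calv(1)$ has finitely many subsets, finitely many cells meet $K$.\end{proof}

\section{Tessellating hyperbolic space}\label{assembly}

\begin{theorem}\label{main}\MainStatement\end{theorem}

\begin{proof} By Proposition \ref{same} the cells are the $C_{\bu}$ with $\bu$ tight. They cover $\HH^n$ by Lemma \ref{formal}, and they form a locally finite family of convex polyhedra by Proposition \ref{finite}. Since $E$ is $\Gamma$-invariant, $gC_{\bu}=C_{g\bu}$ for all $g\in\Gamma$.

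(1) Faces of cells are cells by Proposition \ref{faces}. If distinct cells $C_{\bu}$ and $C_{\bv}$ meet, then Lemma \ref{formal}(a) exhibits their intersection as a face of $C_{\bu}$, and by symmetry of $C_{\bv}$. Every cell contains a point of $\cals$, so every $0$-cell is such a point. Conversely each $\bs\in\cals$ is a tight vector with $\cals_{\bs}=\{\bs\}$, so $C_{\bs}=\{\bs\}$ is a cell.

(2) A ball or horoball as in the statement is $B_{\bu}$ for a tight $\bu$, and $\partial B_{\bu}\cap\cals=\cals_{\bu}$. The closed convex hull of this set is the cell $C_{\bu}\subset B_{\bu}$, by Proposition \ref{faces} and Lemma \ref{formal}(c). Conversely let $\bu$ be tight. If it is light-like then $B_{\bu}$ is a horoball as in the statement. If it is time-like then $B_{\bu}$ is either a metric ball as in the statement or a single point $\bs\in\cals$. In the last case $C_{\bu}=\{\bs\}$ also arises from any small enough metric ball with $\bs$ on its boundary. This proves (2). Since (2) lists the cells, it determines their collection.

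(3) Let $U$ be as in the statement. It contains a vector of $E$, hence a unique tight vector $\bu$. The cell $C_{\bu}$ is the closed convex hull of $\partial B_{\bu}\cap\cals$, and it is $\Gamma_U$-invariant because $\Gamma_U$ fixes $\bu$. By Lemma \ref{square}, if $\ip\bx\bu\leq1/\sqrt c$ then $\ip\bx\bv\geq\ip\bx\bu$ for all $\bv\in E$. So $C_{\bu}$ contains a horoball, and is $n$-dimensional.

For uniqueness, let $S$ be a horosphere centered at $U$ such that the closed convex hull of $S\cap\cals$ is a $\Gamma_U$-invariant $n$-cell $C_{\bv}$. For a parabolic $g\in\Gamma_U$ we have $C_{g\bv}=C_{\bv}$, so $C_{\bv}\subset(g\bv-\bv)^{\perp}$ by Lemma \ref{formal}(a). An $n$-cell lies in no hyperplane, so $g\bv=\bv$. Since $g$ is parabolic and $\bv\in\calf-\{\bo\}$, this forces $\bv\in U$, and hence $\bv=\bu$. Now the non-empty set $S\cap\cals$ lies in $C_{\bu}\cap\cals\subset\partial B_{\bu}$. Concentric horospheres that meet are equal, so $S=\partial B_{\bu}$.

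Finally, any tight, light-like $\bv$ spans a parabolic fixed point by Lemma \ref{gap}, and the horoball $B_{2\bv}$ misses $\cals$, so $C_{\bv}$ is one of the cells just described. Each remaining cell is thus $C_{\bv}$ for a time-like $\bv$. By the proof of (2) it arises from a metric ball, so it is compact and has a metric circumsphere.\end{proof}

\begin{remark} The proof gives two further pieces of information. First, let $R$ be the covering radius of $S\cap\cals$ in the Euclidean metric of the horosphere $S$ from (3). Then the corresponding cell contains the concentric horoball at depth $\frac12\log(1+R^2)$ inside $S$, since $c=1+R^2$ in Lemma \ref{square}. Second, if $C_{\bu}$ is an $n$-cell then $\bu\in\calv$, by parts (a) and (b) of Lemma \ref{formal}. So by (\ref{Laguerre}) the Delaunay $n$-cells form the hyperbolic Laguerre diagram, in the sense of \cite{GS}, of the locally finite set $\calv$.\end{remark}

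\end{document}
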